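\documentclass[aps,prl,reprint,nofootinbib,amsfonts,amssymb,amsmath]{revtex4-1}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Absence of quark pairing in sQGP at zero density from an exact bound on the Nambu-Gorkov determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the quark determinant in the Nambu-Gorkov basis for an arbitrary pairing source and an arbitrary gauge field. In lattice regularized QCD at zero chemical potential, with no truncation, the bound forces every quark pair condensate to vanish, whatever its color, flavor, Dirac and momentum structure. This holds for massive quarks at all temperatures, and for massless quarks wherever the chiral condensate vanishes. It excludes the zero-density paired phase that has been proposed between $T_c$ and $2$--$3\,T_c$ from the Dyson-Schwinger equation for the non-Abelian vertex. At real chemical potential $\mu$, the effective potential of the pairing lies above that of the pion condensate in isospin QCD. Under standard stability and regularity assumptions, the pair condensate at small $\mu$ is then at most $2\sqrt{\chi_\pi|\chi_{ud}|}\,|\mu|$, with $\chi_\pi$ and $\chi_{ud}$ the pion and off-diagonal quark number susceptibilities.
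\end{abstract}

\maketitle

\emph{Introduction.--}
Between the chiral transition temperature $T_c$ and a few times $T_c$, the matter described by Quantum Chromodynamics (QCD) forms a strongly coupled quark gluon plasma (sQGP)~\cite{Shuryak}. Colored bound states~\cite{SZ} and an emergent chiral spin symmetry~\cite{GPP} have been put forward to account for its properties. It is therefore natural to ask whether sQGP has an order parameter of its own.

Gao, Lu and Liu have proposed a quark pair condensate for this role~\cite{GLL}. In truncated Dyson-Schwinger equations (DSEs) for the quark propagator and the quark gluon vertex, they found a root whose off-diagonal vertex is inversely proportional to the gap $\Delta$. For massless quarks at zero quark chemical potential $\mu$, this root gives a two flavor superconducting (2SC) gap from $T_c$ up to a second order transition at $T_\Delta=416$~MeV. The phase continues to finite $\mu$. The computation keeps one off-diagonal tensor structure, takes the gap and its vertex coefficient to be constant, and fixes a divergent integral by the dimension-2 gluon condensate. Whether the gap survives without these approximations was left for later work.

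Exact information comes from QCD inequalities~\cite{NL}. At $\mu=0$ the pion correlator dominates the other connected correlators~\cite{Weingarten}, and vector symmetries are unbroken for massive quarks~\cite{VW,Azcoiti,Giordano}. Similar arguments apply to two color QCD and to QCD at isospin chemical potential, where the weight stays positive even with a source for the condensate~\cite{KST,SS,KWY}. Cohen showed that the isospin pressure bounds the pressure at baryon chemical potential~\cite{Cohen}, which now serves to constrain the equation of state~\cite{MG,FR}. Constraints on chiral criticality have been discussed along related lines~\cite{TK,HY}. These results make a zero-density pairing doubtful, but the situation of Ref.~\cite{GLL} has three additional features. The quarks are massless, so the Vafa-Witten bounds on the propagator are lost. The state is selected by a colored pairing source, which for three colors spoils the positivity of the weight already at $\mu=0$. Finally, the phase extends to real $\mu$.

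In this work, we treat these features with one inequality, which extends Cohen's to all orders in an arbitrary pairing source. At $\mu=0$ it decides the question in the negative: the anomalous propagator and the anomalous vertex vanish above $T_c$, with their full momentum dependence. At real $\mu$ it bounds the pair condensate by a sign-problem-free pion response and the cost of phase quenching. We also show that the $1/\Delta$ root is an unstable solution of the truncated equations themselves.

\emph{The pairing source in Nambu-Gorkov basis.--}
We put QCD on a lattice with spacing $a$ and four-volume $V=L^3/T$. To have an exact chiral limit we use overlap quarks~\cite{Neuberger}, with the action $\bar\psi M\psi$ and
\begin{equation}\label{eq:overlap}
M=\bigoplus_f (D+m_fB),\quad D=\frac{1+\mathcal U}{a},\quad B=\frac{1-\mathcal U}{2}.
\end{equation}
Here $m_f\ge0$. At $\mu=0$ the matrix $\mathcal U$ is unitary and obeys $\gamma_5\mathcal U\gamma_5=\mathcal U^\dagger$. The fields $B\psi$ and $\bar\psi$ have the chiral transformation law of the continuum.

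A quark pair carries color, so the gauge must be fixed. We allow any prescription that distributes a non-negative weight of total one over each gauge orbit. This includes the minimal and absolute Landau gauges of lattice propagator studies, as well as the Coulomb gauge. The resulting pure gauge measure is denoted by $d\nu\ge0$.

The general pair operators are
\begin{equation}\label{eq:O}
\begin{gathered}
O=\tfrac12\,\eta^TJ\,\eta,\qquad \bar O=\tfrac12\,\bar\eta\,\bar J\,\bar\eta^T,\\
\eta=FB\psi,\qquad \bar\eta=\bar\psi F^\dagger .
\end{gathered}
\end{equation}
The kernels $J$ and $\bar J$ are antisymmetric matrices in the site, Dirac, color and flavor indices, normalized so that their operator norms are at most one. They may be nonlocal, need not be translation invariant, and may depend on the gauge field. The matrix $F$, with $\|F\|\le1$, is a smearing that will be useful at finite $\mu$.

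The 2SC channel of Ref.~\cite{GLL} is $J=C\gamma_5\lambda_2\tau_2$. A general convolution kernel tests an arbitrary component of the anomalous propagators $T_\pm(p)$, and a modulated one tests crystalline pairing. A finite-range kernel linear in the gluon field, which is bounded on the lattice, tests the three-point function $\langle\psi\psi A_\mu\rangle$.

With a complex source strength $z$, the partition function is the polynomial
\begin{equation}\label{eq:Z}
\cZ(z)=\int\! d\nu\,\cP(z),\quad
\cP(z)=\int\! d\bar\psi\, d\psi\, e^{-\bar\psi M\psi+z(O+\bar O)} .
\end{equation}
The pair condensate is defined as usual by removing a real source $j$ after the thermodynamic limit:
\begin{equation}\label{eq:phi}
\varphi=\lim_{j\to0^+}\lim_{V\to\infty}\varphi_V(j),\qquad
\varphi_V(j)=\frac{\cZ'(j)}{V\cZ(j)} .
\end{equation}
Quark number conservation gives $\langle O\rangle_j=\langle\bar O\rangle_j=V\varphi_V(j)/2$, so the two terms cannot cancel. A paired phase is one with $\varphi\ne0$ for some kernel.

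\emph{Bounding the Nambu-Gorkov determinant.--}
The Grassmann integral $\cP$ is a Pfaffian, whose square is the Nambu-Gorkov determinant
\begin{equation}\label{eq:NG}
\cP(z)^2=\det\begin{pmatrix}
M & -zF^\dagger\bar JF^*\\[1mm]
z(FB)^TJFB & M^T
\end{pmatrix}.
\end{equation}
First let $M$ be invertible, and denote the quark propagator in the given gauge field by $G=FBM^{-1}F^\dagger$. Taking the Schur complement and using $\det(1+XY)=\det(1+YX)$, one has
\begin{equation}\label{eq:schur}
\cP(z)^2=(\det M)^2\det\!\big(1+z^2G^TJG\bar J\big).
\end{equation}

For any matrix $X$, let $X_k$ be the matrix of its $k\times k$ minors. Then $\det(1+X)=\sum_k\tr X_k$ and $(XY)_k=X_kY_k$. The operation commutes with transposition and complex conjugation, and $\|X_k\|\le\|X\|^k$. The Cauchy-Schwarz inequality for the Hilbert-Schmidt norm $\|\cdot\|_2$ therefore gives
\begin{equation}\label{eq:CS}
\big|\tr G_k^TJ_kG_k\bar J_k\big|
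\le\|G_k^TJ_k\|_2\,\|G_k\bar J_k\|_2
\le\tr (G^\dagger G)_k .
\end{equation}
For $k=1$ this is Weingarten's argument~\cite{Weingarten} applied to the diquark correlator. We now multiply by $|z|^{2k}$ and sum over all $k$, which yields
\begin{equation}\label{eq:main}
\begin{gathered}
|\cP(z)|\le\cQ(|z|),\\
\cQ(j)=|\det M|\,\big[\det(1+j^2G^\dagger G)\big]^{1/2}.
\end{gathered}
\end{equation}
The function $\cQ$ is nondecreasing in $j\ge0$. Its square can be written without $M^{-1}$ as
\begin{equation}\label{eq:Qpoly}
\cQ(j)^2=\det\begin{pmatrix}
M & -jF^\dagger F\\[1mm]
jB^\dagger F^\dagger FB & M^\dagger
\end{pmatrix},
\end{equation}
so Eq.~\eqref{eq:main} extends by continuity to gauge fields with zero modes.

No property of $M$ has been used. Equation~\eqref{eq:main} thus holds for every gauge field, quark mass and chemical potential, and its right hand side does not depend on $J$ or $\bar J$. It is also sharp. For two colors, two degenerate flavors and $F=1$, the unitary kernel $J=C\gamma_5\sigma_2\tau_2$ obeys $G^T=JG^\dagger J^{-1}$. With $\bar J=J^\dagger$ and real $z$, Eq.~\eqref{eq:schur} then gives equality, and one recovers the known weight of two color QCD~\cite{KWY}.

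\emph{Absence of the pairing at zero chemical potential.--}
Here we set $F=1$, since a smearing can be absorbed into the kernels. Equation~\eqref{eq:Qpoly} becomes $\cQ^2=\det(M^\dagger M+j^2B^\dagger B)$. Unitarity of $\mathcal U$ implies $D^\dagger B+B^\dagger D=0$, and hence
\begin{equation}\label{eq:MM}
(D+mB)^\dagger(D+mB)=D^\dagger D+m^2B^\dagger B .
\end{equation}
Moreover $\det(D+mB)\ge0$. Indeed, the nonreal eigenvalues of $\mathcal U$ come in conjugate pairs, and the eigenvalues $-1$ and $+1$ contribute factors $m$ and $2/a$. It follows that
\begin{equation}\label{eq:Qmass}
\cQ(j)=\prod_f\det\!\Big(D+\sqrt{m_f^2+j^2}\;B\Big).
\end{equation}
This is the ordinary quark determinant with shifted masses. It is gauge invariant, so the gauge fixing drops out of its integral. In terms of the ordinary pressure $P_V$ at zero source, we obtain
\begin{equation}\label{eq:w}
\begin{gathered}
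|\cZ(z)/\cZ(0)|\le e^{Vw_V(|z|)},\\
w_V(j)=P_V\Big(\sqrt{m_f^2+j^2}\Big)-P_V(m_f).
\end{gathered}
\end{equation}
We write $w(j)=\limsup_{V\to\infty}w_V(j)$.

Each flavor has $4N_cV/a^4$ singular values. If $m_f>0$, Eq.~\eqref{eq:MM} shows that the mass shift increases each of them by at most a factor $(1+j^2/m_f^2)^{1/2}$. The massive flavors therefore contribute to $w_V$ at most
\begin{equation}\label{eq:massive}
\frac{2N_c}{a^4}\sum_{m_f>0}\ln\!\Big(1+\frac{j^2}{m_f^2}\Big)=O(j^2).
\end{equation}
The massless flavors acquire the common mass $m=j$. Consequently,
\begin{equation}\label{eq:sigma}
\begin{gathered}
\limsup_{j\to0^+}\frac{w(j)}{j}\le\sigma,\\
\sigma\equiv\limsup_{m\to0^+}\,\limsup_{V\to\infty}\frac{P_V(m)-P_V(0)}{m}.
\end{gathered}
\end{equation}
Here $\sigma$ is the magnitude of the chiral condensate, summed over the massless flavors and defined as the slope of the pressure. It is zero if all quarks are massive. In chiral limit, $\sigma=0$ defines the restored phase $T>T_c$.

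If the pressure were known to be real and convex in $j$, Eq.~\eqref{eq:w} would give $0\le\varphi\le\sigma$ at once. With a weight that is not positive this cannot be taken for granted, and an upper bound on the real axis would leave room for a negative or complex slope. A similar objection has been raised against the Vafa-Witten argument for parity~\cite{Ji}, where Lee-Yang zeros were invoked to address it~\cite{AA}. In our case the bound holds for all complex $z$, and this is enough. We prove in the supplemental material that, for any $r>0$ and $0<\epsilon\le1$,
\begin{equation}\label{eq:lemma}
|\varphi_V(j)|\le\frac{24\,w_V(4r)}{\epsilon\,r}
\end{equation}
for all $j\in(0,r)$ outside a set of length at most $\epsilon r$.

Take $\epsilon=1/2$ and a sequence of volumes $V\to\infty$. The values of $j$ for which Eq.~\eqref{eq:lemma} holds at infinitely many of these volumes form a set of length at least $r/2$. On this set $|\lim_V\varphi_V(j)|\le48\,w(4r)/r$. Letting $r\to0$ and using Eq.~\eqref{eq:sigma}, we find $|\varphi|\le192\,\sigma$. In particular,
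\begin{equation}\label{eq:nogo}
\sigma=0\quad\Longrightarrow\quad\varphi=0\quad\text{for all }J,\bar J .
\end{equation}
If the limits in Eq.~\eqref{eq:phi} are not assumed to exist, Eq.~\eqref{eq:lemma} still shows that the response tends to zero for all but an arbitrarily small fraction of source strengths.

Since the kernels are arbitrary, $T_\pm$ and $\langle\psi\psi A_\mu\rangle$ vanish. The Nambu-Gorkov propagator is then block diagonal, and so is its inverse. The gap functions $\Phi_\pm(p)$ are therefore zero at all momenta. Amputating the three-point function shows that the off-diagonal vertex $\Xi^a_{\mu\pm}(p,q)$, contracted with the gluon propagator as it enters the DSEs, is zero as well.

Thus there is no quark pairing at $\mu=0$. For massive quarks this holds at every temperature, as the Vafa-Witten theorem leads one to expect. For exactly massless quarks it holds at every temperature where chiral symmetry is restored, so the order in which the mass and the source are removed is immaterial. The result is valid at each lattice spacing, and hence in a continuum limit taken afterwards. The proof also applies at imaginary $\mu$, where $\mathcal U$ remains unitary and $\gamma_5$-hermitian, with $\sigma$ evaluated at that $\mu$.

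\emph{Constraints on the phase structure at finite chemical potential.--}
We now take degenerate $u$ and $d$ quarks at a common real $\mu$, with pairing among these two flavors. A strange quark at $\mu_s=0$ is included in $d\nu$ through its non-negative determinant. We need only the relation $\gamma_5D(-\mu)\gamma_5=D(\mu)^\dagger$. It holds for Wilson quarks, for which $B=1$, and for the overlap operator at real $\mu$~\cite{BW}. Let $F$ be flavor blind and commute with $\gamma_5$. The one-flavor matrices then satisfy $\gamma_5G_1(-\mu)\gamma_5=G_1(\mu)^\dagger$, and
\begin{align}\label{eq:Qiso}
\cQ(j)={}&\det M_1(\mu)\,\det M_1(-\mu)\notag\\
&\times\det\!\big[1+j^2\gamma_5G_1(-\mu)\gamma_5G_1(\mu)\big].
\end{align}
This is precisely the quark determinant for $\mu_u=-\mu_d=\mu$ with the pion source $j\,\bar\eta\, i\gamma_5\tau_2\eta$. It is non-negative, and for $F=1$ it is the type of weight used in simulations of isospin QCD~\cite{KS}. With the labels $B$ and $I$ for the baryon and isospin theories, Eq.~\eqref{eq:main} integrates to
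\begin{equation}\label{eq:BI}
|\cZ_B(\mu,z)|\le\cZ_I(\mu,|z|).
\end{equation}
At $z=0$ this is Cohen's inequality~\cite{Cohen}.

Let $P_{B,I}(\mu,j)$ be the thermodynamic limits of $V^{-1}\ln|\cZ_{B,I}|$. The effective potentials of the pair condensate and of the pion condensate are the Legendre transforms $\Omega_{B,I}(\varphi)=\sup_{j\ge0}[\,j\varphi-P_{B,I}(\mu,j)]$. Equation~\eqref{eq:BI} gives
\begin{equation}\label{eq:Omega}
\Omega_B(\varphi)\ge\Omega_I(\varphi)
\end{equation}
at every $T$ and $\mu$, and in every pairing channel.

To bound the condensate itself, we now assume thermodynamic stability. By this we mean that $P_B$ is convex in $j$, with slope $\varphi\ge0$ at $j=0^+$, as it is for a Hermitian perturbation of a Hamiltonian. Then $j\varphi\le P_B(\mu,j)-P_B(\mu,0)$, and therefore
\begin{equation}\label{eq:phibound}
\varphi\le\inf_{j>0}\frac{\delta P(\mu)+P_I(\mu,j)-P_I(\mu,0)}{j}.
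\end{equation}
The sign problem enters only through the source-free difference $\delta P=P_I(\mu,0)-P_B(\mu,0)\ge0$. If $F$ restricts the Landau gauge fields to a fixed range of momenta, both sides contain only quark Green functions at bounded momenta. By power counting, the quadratic divergence of a local source is then absent.

For small $\mu$, we assume further that the isospin pressure has a second order expansion in $(\mu,j)$, and the source-free pressure has one in $(\mu_u,\mu_d)$. This is the expected behavior above $T_c$, away from the critical point. With $\chi_\pi=\partial_j^2P_I$ and $\chi_{ud}=\partial_{\mu_u}\partial_{\mu_d}P$ at the origin, one has $\delta P=-2\chi_{ud}\mu^2+o(\mu^2)$, so that $\chi_{ud}\le0$. Since $P_I$ is even in $j$, the numerator of Eq.~\eqref{eq:phibound} is
\begin{equation}
2|\chi_{ud}|\mu^2+\tfrac12\chi_\pi j^2+o(\mu^2+j^2).
\end{equation}
Setting $j=c|\mu|$ and minimizing over $c>0$, we arrive at
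\begin{equation}\label{eq:small}
\varphi\le2\sqrt{\chi_\pi|\chi_{ud}|}\;|\mu|+o(\mu).
\end{equation}
Both susceptibilities are defined at $\mu=0$. The coefficient involves only the off-diagonal quark number susceptibility, which at high temperature is of order $g^6\ln(1/g)\,T^2$~\cite{BIR}. Without the stability assumption, Eq.~\eqref{eq:lemma} still applies with $w(j)=P_I(\mu,j)-P_B(\mu,0)$. Choosing $r=|\mu|$, it bounds the response to most sources $j<|\mu|$ by $O(\mu)$.

Any pair condensate must therefore disappear at least linearly on approaching the temperature axis, whereas the gap of Ref.~\cite{GLL} tends to a nonzero value there. At $\mu=0$, Eq.~\eqref{eq:Omega} also gives $\Omega_B(\varphi)+P\ge\varphi^2/(2\chi_\pi)+o(\varphi^2)$. The pairing potential thus cannot become flat at $T_\Delta$ unless the pion susceptibility diverges at the same temperature.

\emph{The $1/\Delta$ root of the truncated equations.--}
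The above results do not refer to any truncation, but it is instructive to see what the root of Ref.~\cite{GLL} represents. With the propagator linearized in $\Delta$, the equations of that work for the gap and the Pauli coefficient $t_4$ of the vertex are
\begin{equation}\label{eq:trunc}
t_4=Z_1\Delta+Zt_4^2\Delta,\qquad(1+\delta_m)\Delta=Kt_4 .
\end{equation}
At $\mu=0$ the loop integrals $Z$ and $Z_1$ are positive. The ratio $\kappa=K/(1+\delta_m)$ is positive in the proposed phase and vanishes at $T_\Delta$. Eliminating $\Delta=\kappa t_4$ leaves $t_4=h(t_4)$, with $h(t)=\kappa Z_1t+\kappa Zt^3$. The nonzero roots are
\begin{equation}\label{eq:roots}
t_4^2=\frac{1-\kappa Z_1}{\kappa Z},\qquad
\Delta^2=\frac{\kappa(1-\kappa Z_1)}{Z},
\end{equation}
which reproduce $\Delta^2=\kappa/Z$ of Ref.~\cite{GLL} when $Z_1$ is dropped.

These roots are real and nonzero only if $h'(0)=\kappa Z_1<1$, that is, only if the unpaired solution is linearly stable. At the roots one has instead
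\begin{equation}
h'(t_4)=3-2\kappa Z_1>1 .
\end{equation}
They are repelling fixed points, and they are the maxima of the Landau function $\int_0^{t}[s-h(s)]\,ds$. As $T\to T_\Delta$ they move to $|t_4|=\infty$ and do not merge with the unpaired solution. Momentum dependence does not cure this instability. If the linear term of the vertex equation is dropped and the gap is again eliminated, $h$ is a homogeneous cubic map on vertex functions. By Euler's identity, its linearization at any nonzero solution has the eigenvalue $3$.

\emph{Discussions and outlooks.--}
The pairing question at $\mu=0$ is settled by the same condition that defines the chirally restored phase. A pairing source cannot raise the pressure by more than a quark mass of equal size does, and above $T_c$ a small mass has no linear effect. Neither additional vertex structures nor a different value of the gluon condensate can change this conclusion for the untruncated theory.

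At real $\mu$ our result is weaker. We have bounded the condensate, under the assumptions stated above, but we have not proved that it vanishes. Color superconductivity in cold dense matter~\cite{ASRS} is compatible with Eq.~\eqref{eq:phibound}. However, a paired region cannot be analytically connected to the temperature axis: a condensate that is analytic in $\mu$ and zero on an imaginary interval is zero throughout its connected domain of analyticity.

Our argument concerns condensates of two quark fields, in gauges with a non-negative weight. It does not exclude strong pair correlations, colored bound states or chiral spin symmetry in sQGP. A lattice measurement of the smeared pion response, combined with $\delta P$, would turn Eq.~\eqref{eq:phibound} into a numerical upper limit that functional computations of pairing in the $T$-$\mu$ plane have to respect.

\onecolumngrid
\section*{Supplemental Material}
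\subsection*{The bound on the condensate for a complex weight}

Here we prove Eq.~\eqref{eq:lemma}. The tools are classical: Jensen's formula, Blaschke factors and the weak-type estimate for sums of simple poles~\cite{Garnett}. Set $f(z)=\cZ(z)/\cZ(0)$ and $\Lambda=Vw_V(4r)$. Since $w_V$ is nondecreasing, $f$ is a polynomial with $f(0)=1$ and $|f(z)|\le e^\Lambda$ for $|z|\le4r$.

Let $z_1,\dots,z_n$ be the zeros of $f$ in $|z|<2r$, counted with multiplicity. Each of them contributes at least $\ln2$ to Jensen's formula on the circle $|z|=4r$, and all other zeros inside that circle contribute non-negative terms. Hence
\begin{equation}\label{eq:n}
n\le\Lambda/\ln2 .
\end{equation}
We remove these zeros by writing
\begin{equation}
f(z)=g(z)\prod_{k=1}^n b_k(z),\qquad b_k(z)=\frac{2r(z-z_k)}{4r^2-z_k^*z}.
\end{equation}
One has $|b_k|=1$ on $|z|=2r$ and $|b_k(0)|<1$. Thus $g$ has no zeros in $|z|<2r$, it obeys $|g|\le e^\Lambda$ there, and $|g(0)|\ge1$. The analytic function $\Lambda-\ln g$ has a non-negative real part, which is at most $\Lambda$ at the origin. Its Herglotz representation is
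\begin{equation}
\Lambda-\ln g(z)=ic+\int_{|\zeta|=2r}\frac{\zeta+z}{\zeta-z}\,d\rho(\zeta),
\end{equation}
with $c$ real and $d\rho$ a non-negative measure of total mass at most $\Lambda$. Differentiating gives $|g'/g|\le4\Lambda/r$ for $|z|\le r$. Also $b_k'/b_k=(z-z_k)^{-1}+z_k^*/(4r^2-z_k^*z)$, and the last term has modulus at most $1/r$ for $|z|\le r$. For $0<j<r$ we obtain
\begin{equation}\label{eq:split}
\left|\frac{f'(j)}{f(j)}\right|\le\frac{4\Lambda+n}{r}+|s(j)|,\qquad s(z)=\sum_{k=1}^n\frac1{z-z_k}.
\end{equation}

It remains to bound $s$ on the real axis, and we may suppose $n>0$. Write $s=s_-+s_+$, where $s_-$ contains the $n_-$ zeros with $\operatorname{Im}z_k\le0$ and $s_+$ the other $n_+$. In the upper half plane, $q=is_-$ has a non-negative real part. For $t>0$, the function
\begin{equation}
u=\operatorname{Re}\frac{q}{t+q}=\frac{|q|^2+t\operatorname{Re}q}{|t+q|^2}
\end{equation}
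is therefore harmonic there, and it extends continuously to the real axis. It satisfies $0\le u\le1$, and $u\ge1/2$ exactly where $|q|\ge t$. Poisson's formula and $q(iy)=n_-/y+O(y^{-2})$ give
\begin{equation}
\int_{-\infty}^{\infty}u(x)\,dx=\pi\lim_{y\to\infty}y\,u(iy)=\frac{\pi n_-}{t}.
\end{equation}
The set of real $x$ with $|s_-(x)|\ge t$ thus has length at most $2\pi n_-/t$. By complex conjugation, the same holds for $s_+$ with $n_+$ in place of $n_-$. Choosing $t=2\pi n/(\epsilon r)$, we find $|s|\le4\pi n/(\epsilon r)$ outside a set of length at most $\epsilon r$. Outside this set, Eqs.~\eqref{eq:n} and \eqref{eq:split} yield
\begin{equation}
V|\varphi_V(j)|=\left|\frac{f'(j)}{f(j)}\right|
\le\frac{\Lambda}{r}\left(4+\frac1{\ln2}+\frac{4\pi}{\epsilon\ln2}\right)
\le\frac{24\,\Lambda}{\epsilon\,r},
\end{equation}
which is Eq.~\eqref{eq:lemma}.

\end{document}
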